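# Clique Cover on Unit Ball Graphs and Borsuk's Problem

Claude

*Autonomous unpublished manuscript*

## Abstract

Clique Cover asks for a partition of the vertices of a graph into as few cliques as possible. On unit ball graphs in $\mathbb R^d$, this means grouping points into the fewest clusters of a prescribed diameter.

Koana, Purohit and Simonov showed that, under the ETH, the problem has no subexponential algorithm in dimension 5. The recently announced refutation of the ETH removes this barrier: we observe that it gives a subexponential algorithm in every fixed dimension.

Our main result is a curse of dimensionality that only needs $\mathsf P\ne\mathsf{NP}$. While the planar problem has a polynomial-time approximation scheme, for every sufficiently large fixed $d$ it is NP-hard to approximate Clique Cover in $\mathbb R^d$ within $1.2^{\sqrt d}$. This is the growth rate of the Kahn–Kalai counterexample to Borsuk's conjecture. The connection is unavoidable, since we also give a $(b(d)+\varepsilon)$-approximation, where $b(d)$ is the Borsuk number of $\mathbb R^d$.

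## 1 Introduction

A basic way to cluster a finite set $P\subset\mathbb R^d$ is to require that any two points of a cluster be close. In the $k$-Diameter problem, the goal is to split $P$ into $k$ parts of diameter at most $D$. After rescaling, we may take $D=1$. Joining two points whenever their distance is at most 1 gives a *unit ball graph*, whose cliques are exactly the admissible clusters. Minimizing the number of clusters is therefore the Clique Cover problem on this graph.

Koana, Purohit and Simonov [15] asked whether this problem has subexponential algorithms, and how the answer depends on $d$. They gave a $2^{O(\sqrt n)}$-time algorithm in the plane. They also gave a linear reduction from 3-Coloring to instances in $\mathbb R^5$, which rules out time $2^{o(n)}$ under the exponential-time hypothesis (ETH). Two recent preprints refute this hypothesis [4, 18]. This reopens the question behind their work: *does Clique Cover on unit ball graphs become harder as the dimension grows, and by how much?*

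We study this question through approximation. In the plane there is a polynomial-time approximation scheme (PTAS) [6, 20]. The reduction of [15] excludes ratios below $4/3$ for $d\ge5$. We know of no earlier lower bound that grows with a fixed dimension.

Related problems suggest that there should be none. Covering points by the fewest unit balls has a PTAS in every fixed dimension, by the shifting technique of Hochbaum and Maass [12]. The same technique gives $(1+\varepsilon)$ times the optimal number of clusters if their diameter may be $1+\varepsilon$. Hardness results for approximating the diameter [8, 9] concern a different objective, in which the number of clusters is prescribed.

The obstacle turns out to be a classical one. The *Borsuk number* $b(d)$ is the least integer such that every bounded subset of $\mathbb R^d$ of positive diameter is a union of $b(d)$ sets of smaller diameter. Borsuk [3] asked whether $b(d)=d+1$. This holds for $d\le3$, but Kahn and Kalai [13] proved that $b(d)\ge1.2^{\sqrt d}$ for large $d$. Schramm [22] proved that $b(d)\le(\sqrt{3/2}+o(1))^d$. See [14] for a survey.

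**Our results.** We first record what the refutation of the ETH means for exact algorithms. The proof is a short encoding with linearly many Boolean variables, in the spirit of [16].

**Theorem 1.** *For every fixed $d$, Clique Cover on $n$-vertex unit ball graphs in $\mathbb R^d$ can be solved in time $2^{o(n)}$, even without a geometric representation.*

Thus no fixed dimension forces exponential running time. For approximation, the Borsuk number gives an upper bound.

**Theorem 2.** *For every fixed $d$ and $\varepsilon>0$, Clique Cover on unit ball graphs in $\mathbb R^d$ has a polynomial-time $(b(d)+\varepsilon)$-approximation, when a geometric representation is given.*

For example, the ratio in $\mathbb R^3$ is $4+\varepsilon$. Had Borsuk's conjecture been true, it would be $d+1+\varepsilon$ in every dimension. Consequently, any lower bound that is superlinear in $d$ must involve a counterexample to the conjecture. Our main theorem gives a lower bound as large as the Kahn–Kalai bound itself.

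**Theorem 3.** *For every sufficiently large fixed $d$, it is NP-hard to approximate Clique Cover on unit ball graphs in $\mathbb R^d$ within a factor of $1.2^{\sqrt d}$. This holds even if a representation with $O(\log n)$-bit coordinates is given.*

The reduction also applies to other counterexamples. Consider a finite set of nonzero vectors in $\mathbb R^m$ with pairwise nonnegative inner products, and join two vectors if they are orthogonal. Let $\beta(m)$ be the largest chromatic number of such a graph. After normalizing the vectors, any orthogonal pair attains the diameter. So $\beta(m)\le b(m)$, and $\beta$ is the Borsuk number for finite spherical sets of angular diameter $90^\circ$.

Using a recent hardness theorem for 3-colorable graphs [19], we obtain gaps on instances that can be covered by just three cliques.

**Theorem 4.** *Given a unit ball graph in $\mathbb R^d$ with its representation, it is NP-hard to distinguish whether three cliques cover it or at least $c$ cliques are needed, in each of the following cases:*

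1. *$d$ is a sufficiently large constant and $c=1.2^{\sqrt d}$;*
2. *$d=4m+3$ and $c=\beta(m)$, for any fixed $m$ with $\beta(m)>3$.*

Let $\rho(d)$ be the infimum of the ratios achievable in polynomial time in $\mathbb R^d$. If $\mathsf P\neq\mathsf{NP}$, then for $d\ge7$,
$$
\tfrac13\,\beta\big(\lfloor (d-3)/4\rfloor\big)\ \le\ \rho(d)\ \le\ b(d).
$$
We do not determine the growth of $\rho(d)$. Both ends of the remaining gap are purely geometric quantities. In particular, an exponential lower bound on $\beta$ would give $\rho(d)=2^{\Theta(d)}$. Theorems 1 and 4 rely on the cited preprints, while Theorems 2 and 3 do not.

As in the constructions of Bonamy et al. [2] and of [15], our instances consist of tight groups of points, and small displacements decide the adjacency between groups. For a large gap, two difficulties arise. The hard coloring instance must fit into a number of coordinates that does not grow with the gap. Moreover, the groups must be arranged so that many cliques are needed.

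For the first difficulty, we pass to *arc graphs*. They retain the hardness of coloring, and their adjacency is the sign of a symmetric bilinear form in nine dimensions. This form has three negative directions, so it is not a Euclidean inner product.

The Borsuk counterexample resolves the second difficulty and also supplies the missing signs. We place one copy of the arc graph at each of its points. We then tensor the three negative directions with vectors whose inner product is $-1$ on every diametral pair. The complement of the resulting unit ball graph is exactly the direct product of the diameter graph and the arc graph.

## 2 Preliminaries

**Vectors.** We write $[N]=\{1,\dots,N\}$. Inner products and norms are Euclidean, and logarithms are binary. Tensor products satisfy $\langle x\otimes y,x'\otimes y'\rangle=\langle x,x'\rangle\langle y,y'\rangle$.

**Unit ball graphs.** A representation of a unit ball graph assigns a point to each vertex so that two vertices are adjacent exactly when their distance is at most 1. Representations given as input have rational coordinates. We write $\chi(G)$ for the chromatic number and $\theta(G)=\chi(\overline G)$ for the minimum size of a clique cover. A unit ball graph in $\mathbb R^d$ is also one in every higher dimension.

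**Products and arc graphs.** The *direct product* $F\times H$ has vertex set $V(F)\times V(H)$. Its vertices $(a,e)$ and $(b,f)$ are adjacent if $ab\in E(F)$ and $ef\in E(H)$.

The *arc graph* $\delta G$ has two vertices $(t,h)$ and $(h,t)$, called *arcs*, for each edge $th$ of $G$. Arcs $(t,h)$ and $(t',h')$ are adjacent if $h=t'$ or $h'=t$.

**Approximate coloring.** We use two hardness results. The first builds on work of Huang.

**Proposition 5** (Wrochna and Živný [23]). *For every fixed $K\ge4$, it is NP-hard to distinguish $\chi(G)\le K$ from $\chi(G)\ge\binom K{\lfloor K/2\rfloor}$.*

**Proposition 6** (OpenAI [19]). *For every fixed $C\ge3$, it is NP-hard to distinguish $\chi(G)\le3$ from $\chi(G)>C$.*

**Satisfiability.** The following result is used only for Theorem 1.

**Proposition 7** ([4]; see also [18]). *For every fixed $w$, satisfiability of a $w$-CNF formula with $N$ variables can be decided in time $2^{O(N\log\log N/\sqrt{\log N})}$.*

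## 3 Subexponential algorithm for every dimension

In this section we show that a minimum clique cover can be described with a constant number of bits per vertex.

**Proof of Theorem 1.** Compute a maximal independent set $I$ of the input graph $G$. For $s\in I$, let $B(s)$ be the set of vertices at graph distance at most 2 from $s$. In any representation, $B(s)$ lies in the ball of radius 2 around $s$. Comparing volumes gives two bounds.

- Each vertex belongs to at most $5^d$ sets $B(s)$, since the balls of radius $1/2$ around the points of $I$ are disjoint.
- Each $B(s)$ is covered by $q=9^d$ cliques. Indeed, a maximal subset of $B(s)$ with pairwise distances above $1/2$ has at most $9^d$ points. The balls of radius $1/2$ around these points cover $B(s)$.

Consider a minimum clique cover. Every clique in it contains a vertex that is equal or adjacent to some $s\in I$, and so the clique lies in $B(s)$. Assign it to one such $s$. At most $q$ cliques are assigned to $s$, as otherwise we could replace them by $q$ cliques.

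It follows that $\theta(G)\le k$ if and only if we can choose integers $k_s\in\{0,\dots,q\}$ for $s\in I$, and a label $(s,j)$ with $v\in B(s)$ and $j\in[q]$ for every vertex $v$, such that:

1. every label $(s,j)$ in use satisfies $j\le k_s$;
2. distinct nonadjacent vertices have different labels;
3. $\sum_{s\in I}k_s\le k$.

Each choice has at most $45^d$ possible values. Conditions 1 and 2 are therefore conjunctions of clauses of constant width on $O(n)$ variables.

Condition 3 is checked by a balanced binary tree of adders followed by a comparison. This circuit has $O(\sum_{i\ge1} i\,n/2^i)=O(n)$ gates, each of which contributes one variable and constantly many clauses. Proposition 7 now gives running time $2^{O(n\log\log n/\sqrt{\log n})}$. ∎

## 4 Approximation algorithm from Borsuk partitions

We combine the shifting technique [12] with a standard compactness argument, which shows that Borsuk partitions reduce the diameter by a uniform amount.

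**Lemma 8.** *For every $d$ there is $\gamma>0$ such that every finite subset of $\mathbb R^d$ of diameter at most 1 is a union of $b(d)$ sets of diameter at most $1-\gamma$.*

*Proof.* Suppose that for every $j\ge2$ some set $X_j$ violates the statement with $\gamma=1/j$. After translation, all these sets lie in the unit ball. By passing to a subsequence, we may assume that they converge in the Hausdorff metric to a compact set $X$ of diameter at most 1.

The set $X$ is a union of $b(d)$ sets of diameter at most $1-3\eta$, for some $\eta>0$. For large $j$, the $\eta$-neighborhoods of these sets cover $X_j$. They have diameter at most $1-\eta\le1-1/j$, a contradiction. ∎

**Proof of Theorem 2.** Let $P$ be the input point set and let $k$ be the optimum. Take $\gamma$ from Lemma 8, and fix integers $g\ge2\sqrt d/\gamma$ and $L\ge d\,2^d\,b(d)/\varepsilon$. These constants depend only on $d$ and $\varepsilon$.

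Partition $\mathbb R^d$ into half-open cubes of side $1/g$ with corners in $\frac1g\mathbb Z^d$, called *cells*. Each cell has diameter at most $\gamma/2$. A family of cells is *safe* if its union has diameter at most 1.

For each shift $j\in[L]$, also partition $\mathbb R^d$ into half-open *boxes* of side $L$ with corners in $L\mathbb Z^d+(j,\dots,j)$. Each box consists of $(Lg)^d$ cells, which is a constant number.

In every box that meets $P$, use exhaustive search to cover its nonempty cells by the fewest safe families. The points in a safe family form a clique, so this gives a clique cover of $P$. Return the smallest cover over all shifts. The algorithm runs in polynomial time.

To bound the ratio, fix an optimal cover. Each of its cliques has extent at most 1 in every coordinate. It therefore meets more than one box for at most $d$ of the shifts, and it never meets more than $2^d$ boxes. For some shift, the boxes thus cut the optimal cliques into at most $(1+d2^d/L)k$ pieces.

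By Lemma 8, each piece splits into $b(d)$ sets of diameter at most $1-\gamma$. The cells that meet one such set form a safe family. Hence the returned cover has size at most
$$
b(d)\,(1+d2^d/L)\,k\le(b(d)+\varepsilon)k. \qquad ∎
$$

## 5 Approximation lower bound for large $d$

In this section we prove Theorems 3 and 4. We first realize complements of certain direct products as unit ball graphs. We then bound the chromatic number of these products, and finally choose the first factor.

**Definition 9.** A graph $F$ is an *$(m,r)$-template* if there are vectors $s_a\in\mathbb R^m$ and $y_a\in\mathbb R^r$, for $a\in V(F)$, such that

- $\langle s_a,s_b\rangle=0$ and $\langle y_a,y_b\rangle=-1$ whenever $ab\in E(F)$;
- $\langle s_a,s_b\rangle>0$ for all other pairs, including $a=b$.

These conditions are polynomial equations and inequalities with integer coefficients. We may therefore assume that all coordinates are real algebraic numbers. For a fixed template, they can be computed to any required number of bits in polynomial time.

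**Lemma 10.** *Let $F$ be a fixed $(m,r)$-template. Given a graph $G$ on $N$ vertices, one can compute in polynomial time a representation of the complement of $F\times\delta G$ as a unit ball graph in $\mathbb R^{m+3r+6}$. Its coordinates have $O(\log N)$ bits.*

*Proof.* Identify $V(G)$ with $[N]$. For arcs $e=(t,h)$ and $f=(t',h')$, let
$$
Q(e,f)=(h-t')^2(h'-t)^2-\tfrac12 .
$$
If $e$ and $f$ are adjacent in $\delta G$, then $Q(e,f)=-\frac12$. Otherwise $Q(e,f)\ge\frac12$.

**Claim 11.** *There are vectors $\varphi(e)\in\mathbb R^6$ and $\psi(e)\in\mathbb R^3$, with entries of absolute value $O(N^4)$, such that*
$$
Q(e,f)=\langle\varphi(e),\varphi(f)\rangle-\langle\psi(e),\psi(f)\rangle .
$$

*Proof.* For $e=(t,h)$, put
$$
u(e)=\big(h^2t^2-\tfrac14,\ -2h^2t,\ -2ht^2\big),\qquad v(e)=(1,\ h,\ t).
$$
Expanding $(h^2-2ht'+t'^2)(h'^2-2h't+t^2)$ gives
$$
Q(e,f)=h^2h'^2+t^2t'^2+4ht\,h't'+\langle u(e),v(f)\rangle+\langle v(e),u(f)\rangle .
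$$
The last two terms add up to
$$
\tfrac12\langle u(e)+v(e),\,u(f)+v(f)\rangle-\tfrac12\langle u(e)-v(e),\,u(f)-v(f)\rangle .
$$
So we may take
$$
\varphi(e)=\Big(h^2,\ t^2,\ 2ht,\ \frac{u(e)+v(e)}{\sqrt2}\Big),\qquad \psi(e)=\frac{u(e)-v(e)}{\sqrt2}. \qquad ◁
$$

For a parameter $\lambda>0$, assign to the vertex $(a,e)$ the vector
$$
w(a,e)=\big(s_a,\ \lambda\varphi(e),\ \lambda\,y_a\otimes\psi(e)\big)\in\mathbb R^{m+6+3r}.
$$
Then
$$
\langle w(a,e),w(b,f)\rangle=\langle s_a,s_b\rangle+\lambda^2\Big(\langle\varphi(e),\varphi(f)\rangle+\langle y_a,y_b\rangle\langle\psi(e),\psi(f)\rangle\Big). \tag{1}
$$

Let $\sigma$ be the smallest positive value of $\langle s_a,s_b\rangle$. The expression in large parentheses in (1) has absolute value $O(N^8)$. Set $\lambda=1/(MN^4)$, where the integer $M$ depends only on the template and is large enough that the second summand of (1) always has absolute value at most $\sigma/2$.

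**Claim 12.** *The inner product (1) is negative if and only if $(a,e)$ and $(b,f)$ are adjacent in $F\times\delta G$. Its absolute value is always $\Omega(N^{-8})$.*

*Proof.* If $ab\notin E(F)$, which includes the case $a=b$, then (1) is at least $\sigma/2$.

If $ab\in E(F)$, then $\langle s_a,s_b\rangle=0$ and $\langle y_a,y_b\rangle=-1$. By Claim 11, (1) equals $\lambda^2Q(e,f)$. This is $-\lambda^2/2$ when $e$ and $f$ are adjacent, and at least $\lambda^2/2$ otherwise. ◁

Place the vertex $(a,e)$ at the point
$$
\pi(a,e)=\frac{w(a,e)}{\sqrt2\,\|w(a,e)\|}.
$$
These points satisfy
$$
\|\pi(a,e)-\pi(b,f)\|^2=1-\frac{\langle w(a,e),w(b,f)\rangle}{\|w(a,e)\|\,\|w(b,f)\|}.
$$
By Claim 12, the distance exceeds 1 exactly for the edges of $F\times\delta G$, as required.

It remains to round the coordinates. By (1), all norms $\|w(a,e)\|$ lie between two positive constants. Every squared distance therefore differs from 1 by $\Omega(N^{-8})$. So we can replace the points by distinct rational points with $O(\log N)$-bit coordinates without changing the graph. ∎

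The next lemma combines known arguments. The logarithmic relation between $\chi(G)$ and $\chi(\delta G)$ is due to Harner and Entringer [11] and Poljak and Rödl [21]. For the upper bound we use the coloring of Cole and Vishkin [5]. Viewing a coloring of a product as a family of colorings of one factor goes back to El-Zahar and Sauer [7].

**Lemma 13.** *Let $F$ and $G$ be graphs, each with at least one edge, and let $R=\chi(F)\,|E(F)|$.*

1. *We have $\chi(F\times\delta G)\le\min\{\chi(G),\ 2\lceil\log\chi(G)\rceil\}$.*
2. *If $\chi(G)>2^R$, then $\chi(F\times\delta G)\ge\chi(F)$.*

*Proof.* For the first part, it suffices to color $\delta G$ properly and give $(a,e)$ the color of $e$. Fix an optimal coloring of $G$. Giving the arc $(t,h)$ the color of $t$ proves the bound $\chi(G)$.

For the other bound, write the colors of $G$ as strings of $\lceil\log\chi(G)\rceil$ bits. Give $(t,h)$ the pair consisting of the first position where the colors of $t$ and $h$ differ, and the bit of $t$ in that position. If $(t,h)$ and $(h,h')$ receive the same position, then they receive different bits. So this coloring is proper.

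For the second part, suppose that $c$ is a proper coloring of $F\times\delta G$ with fewer than $\chi(F)$ colors. For each arc $e$, the map $a\mapsto c(a,e)$ is not a proper coloring of $F$. Choose an edge $ab$ and a color $i$ with $c(a,e)=c(b,e)=i$, and label $e$ by $(ab,i)$. There are at most $R$ labels.

Adjacent arcs $e$ and $f$ cannot share a label $(ab,i)$, since the adjacent vertices $(a,e)$ and $(b,f)$ would then both have color $i$.

Now assign to each vertex $t$ of $G$ the set of labels of the arcs leaving $t$. For an edge $th$, the label of $(t,h)$ belongs to the set of $t$. It does not belong to the set of $h$, because every arc leaving $h$ is adjacent to $(t,h)$. These sets therefore form a proper coloring, and $\chi(G)\le2^R$. ∎

We now need a template of small dimension and large chromatic number. We use Nilli's version [17] of the Kahn–Kalai construction, which rests on the theorem of Frankl and Wilson [10], and include the short proof. For our purposes it matters that the vectors $y_a$ need far fewer coordinates than the vectors $s_a$. This is why the constant in the exponent is preserved.

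**Lemma 14.** *For every sufficiently large $d$, there is an $(m,r)$-template $F$ with*
$$
m+3r+6\le d,\qquad |V(F)|\le2^{\sqrt{2d}},\qquad \chi(F)\ge1.203^{\sqrt d}.
$$

*Proof.* Let $p$ be the largest prime with $4p+3\le\sqrt{2d}$, and let $\ell=4p$. For large $d$, the prime $p$ is odd, and $\ell=(1-o(1))\sqrt{2d}$ by the prime number theorem.

The vertices of $F$ are the $2^{\ell-2}$ vectors $x\in\{-1,1\}^\ell$ that have $x_1=1$ and an even number of negative entries. Two vertices are adjacent if they are orthogonal. Define
$$
s_x=\big(\sqrt\ell,\ (\sqrt2\,x_ix_j)_{i<j}\big),\qquad y_x=(x_2,\dots,x_\ell).
$$
Then $\langle s_x,s_z\rangle=\langle x,z\rangle^2$ and $\langle y_x,y_z\rangle=\langle x,z\rangle-1$. So $F$ is a template with $m=\binom\ell2+1$ and $r=\ell-1$. Moreover,
$$
m+3r+6=\frac{\ell^2+5\ell+8}2\le\frac{(\ell+3)^2}2\le d .
$$

Let $A$ be an independent set of $F$, and let $x,z\in A$ be distinct. They differ in an even number of positions, so $\langle x,z\rangle$ is a multiple of 4. This inner product is nonzero. It also lies strictly between $-4p$ and $4p$, since $x_1=z_1$ and $x\neq z$. Hence it is not divisible by $p$.

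For $x\in A$, consider the function $f_x\colon\{-1,1\}^\ell\to\mathbb F_p$ given by
$$
f_x(z)=1-\langle x,z\rangle^{p-1}.
$$
We have $f_x(x)=1$, and $f_x(z)=0$ for every other $z\in A$. These functions are therefore linearly independent. Since $z_i^2=1$, they lie in the span of the multilinear monomials of degree less than $p$. Thus
$$
|A|\le\sum_{i\le\ell/4}\binom\ell i\le\big(4/3^{3/4}\big)^{\ell},
$$
by the usual entropy bound. It follows that $\chi(F)\ge\frac14(3^{3/4}/2)^\ell$. As $(3^{3/4}/2)^{\sqrt2}=1.2032\ldots$, the lemma follows. ∎

**Proof of Theorem 3.** Fix a large $d$ and take $F$ from Lemma 14. Let $R=\chi(F)|E(F)|$ and $K=2R+2$. These are constants, and $\log K=O(\sqrt d)$ because $R\le|V(F)|^3$.

Given an instance $G$ of the problem in Proposition 5, which we may assume has an edge, use Lemma 10 to construct the unit ball graph $U=\overline{F\times\delta G}$ in $\mathbb R^d$. We have $\theta(U)=\chi(F\times\delta G)$, so Lemma 13 gives the following.

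- If $\chi(G)\le K$, then $\theta(U)\le2\lceil\log K\rceil=O(\sqrt d)$.
- If $\chi(G)\ge\binom{2R+2}{R+1}$, then $\chi(G)>2^R$, and so $\theta(U)\ge\chi(F)\ge1.203^{\sqrt d}$.

For large $d$, the ratio between these two bounds exceeds $1.2^{\sqrt d}$. An approximation within that factor would thus distinguish the two cases. ∎

**Proof of Theorem 4.** Let $F$ be any fixed $(m,r)$-template with $\chi(F)>3$, and let $R=\chi(F)|E(F)|$. Apply Lemma 10 to an instance of the problem in Proposition 6 with $C=2^R$. By Lemma 13, it is NP-hard to distinguish $\theta\le3$ from $\theta\ge\chi(F)$ in dimension $m+3r+6$. The first case of the theorem follows from Lemma 14.

For the second case, take a set $S\subset\mathbb R^m$ that attains $\beta(m)$, and let $F$ be its orthogonality graph. The sum $z$ of all vectors in $S$ satisfies $\langle z,s\rangle\ge\|s\|^2>0$ for every $s\in S$.

Rotate $S$ so that $z$ points along the first axis. Then multiply each vector by a positive number so that its first coordinate is 1. This changes neither the graph $F$ nor the signs of the inner products.

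The vectors now have the form $s_a=(1,y_a)$ with $y_a\in\mathbb R^{m-1}$. For every edge $ab$ we have $\langle y_a,y_b\rangle=\langle s_a,s_b\rangle-1=-1$. Hence $F$ is an $(m,m-1)$-template, and the resulting dimension is $m+3(m-1)+6=4m+3$. ∎
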